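\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}

\title{Spanners in Planar Domains via Three Chops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Keszegh, Kupavskii, Le, Louvet, P\'alv\"olgyi, and T\'oth (SODA 2025)
proved that any $n$ points on a polyhedral terrain have a $(2+\eps)$-spanner
with $\tilde O(n/\eps^6)$ edges, and that stretch $2$ can require
$\Omega(n\log n)$ edges. Their upper bound composes two substantial results:
the tree cover theorem for planar graphs, and a theorem that removes the
Steiner points from a tree at stretch $2+\eps$.

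We give a short, self-contained proof that uses neither result and improves
the number of edges to $O(n\eps^{-4}\log(2/\eps))$. The main step is to chop
the graph three times around each short path. Paths that are chopped in the
same way stay close to one of two representatives, since otherwise the graph
has a $K_{3,3}$ minor. We also prove the lower bound by a direct count on an
explicit terrain.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a set $P$ of $n$ points in a metric space $(X,d)$, consider a graph $H$
on the vertex set $P$ in which each edge $xy$ has weight $d(x,y)$. We call $H$
a \emph{$t$-spanner} for $P$, and $t$ its \emph{stretch}, if its shortest-path
metric satisfies $d_H(x,y)\le t\cdot d(x,y)$ for all $x,y\in P$. The points of
$P$ are the \emph{terminals}; other points of $X$, known as Steiner points, may
not be used as vertices. In the Euclidean plane, $O(n/\eps)$ edges are enough
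for stretch $1+\eps$~\cite{Cla87,Kei88}.

\paragraph{Planar Domains.}
The situation changes when distances are measured around obstacles or over
hills. A \emph{polygonal domain} is a polygon with holes. A \emph{polyhedral
terrain} is the graph of a continuous piecewise linear function over a convex
polygon. In both cases, the distance between two points is the length of a
shortest path inside the domain. Here any fixed stretch below $2$ can force
$\Omega(n^2)$ edges~\cite{AAHA15}. For fixed $\eps$, Abam, de Berg, and
Seraji~\cite{ABS19} (see also~\cite{BKS23}) obtained stretch $2+\eps$ with
$O(n\log n)$ edges. Bhore et al.~\cite[Theorem~1.2]{BKK25} then showed that the
logarithmic factor is necessary for stretch $2$ and unnecessary for stretch
$2+\eps$. They state an upper bound of $\tilde O(n/\eps^6)$ edges, where
$\tilde O$ suppresses powers of $\log(1/\eps)$; the count in their proof is
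$O(n\eps^{-5}\log^2(1/\eps))$.

That proof first invokes the theorem of Chang et al.~\cite{CCL23} that planar
metrics can be covered by constantly many trees with stretch $1+\eps$. This
theorem rests on a hierarchy of grid-like decompositions. The proof then
replaces each tree by constantly many trees without Steiner points, through a
second construction with its own multi-step analysis. Both ingredients give
more structure than a spanner needs.

\begin{question}\label{q:direct}
Is there a direct, elementary proof that $O(n)$ edges suffice for stretch
$2+\eps$?
\end{question}

We answer Question~\ref{q:direct} by reproving the main theorem
of~\cite{BKK25}, with a better dependence on $\eps$.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $n\ge2$.
\begin{enumerate}
\item Some polyhedral terrain contains a set of $n$ points for which every
$2$-spanner has at least $\frac{n}{16}\log_2\frac n2=\Omega(n\log n)$ edges.
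\item For every set of $n$ points on a polyhedral terrain, we can construct a
$(2+\eps)$-spanner with $O(n\eps^{-4}\log(2/\eps))$ edges.
\end{enumerate}
\end{theorem}

Item~2 is proved in Sections~\ref{sec:paths}--\ref{sec:domains}, and it also
holds for polygonal domains and planar graphs. Item~1 is proved in
Section~\ref{sec:lower}. The only outside fact about planar graphs that we use
is that they have no $K_{3,3}$ minor. We do not reprove the separate results
of~\cite{BKK25} on tree covers and Steiner spanners.

\subsection{Key Techniques}

\paragraph{Three Chops.}
Consider the paths of length at most $k\delta$ in a planar graph, where
$k\approx1/\eps$. Given such a path, delete the largest open ball around a root
that misses the path and has a multiple of $\delta$ as its radius. A tail
shorter than $\delta$ makes the path adjacent to this ball. Do this three
times, always inside the surviving component, and group the paths by the
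outcome. The paths through any one vertex have only $O(k^3)$ outcomes. Within a
group, all extended paths are adjacent to the same three balls, so no three of
them are disjoint. Hence two paths represent the whole group.

Chopping three times to expose a $K_{3,3}$ minor is an idea of Klein, Plotkin,
and Rao~\cite{KPR93}; see also~\cite{Lee12,AGMW10}. Extending sets along
shortest paths toward the root comes from the analysis of their scheme as well.
There, the purpose is to bound the diameter of clusters. We instead let each
path choose its own radii, at a precision much finer than its length. The
forbidden minor then follows at once from disjointness.

\paragraph{From Representatives to Spanners.}
The remaining steps are known techniques. We place portals on the
representatives, as in~\cite{Kle02,Tho04}. We replace each portal by its
closest terminal. This costs a factor of $2$, by the calculation
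in~\cite[Section~2.3]{BKK25}. Finally, we combine the scales with a hierarchy
of nets and the usual charging argument, as in~\cite{LW21}
and~\cite[Section~3]{BKK25}. Because Steiner points are replaced one scale at a
time, and the spanner need not be a union of trees, no Steiner point removal
theorem is required.

\paragraph{The Lower Bound.}
We keep the comb-shaped example of~\cite{BKK25} and their observation that it
forces paths of at most two edges. They continue with a recursion adapted
from~\cite{LMS22}, and then embed the comb in a terrain by way of planar graphs
and polygonal domains. We use a row of thin pyramids and count edges by length,
a familiar device for lower bounds on the line (see, e.g.,~\cite{BDMS13}).

\subsection{Further Related Work}

The closest relatives of our Lemma~\ref{lem:classes} are bounds on weak
coloring numbers, which also let the endpoints of each short path find a common
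hub in short lists. For unweighted minor-free graphs,
see~\cite{HOQRS17}. Bourneuf and Pilipczuk~\cite{BP24} proved a version for
weighted minor-free graphs. Their theorem could supply our portals, but it is
derived from the buffered cop decomposition of Chang et al.~\cite{CCL24}, which
Lemma~\ref{lem:classes} avoids. Recently, Le, Pham, Than, and Tran~\cite{LPTT26}
covered minor-free graphs by three trees. Their stretch is a constant depending
on the excluded minor, so this does not give stretch $2+\eps$.

\section{Classifying Short Paths in Planar Graphs}\label{sec:paths}

Throughout Sections~\ref{sec:paths} and~\ref{sec:planar}, $G$ is a finite
connected planar graph with positive edge weights, and $d=d_G$. For a subgraph
$F$, we write $d_F$ for distances measured inside $F$. The distance between two
subgraphs is the smallest distance between a vertex of one and a vertex of the
other.

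\begin{lemma}\label{lem:classes}
Let $k\ge1$ be an integer and $\delta>0$. Every family of paths in $G$, each of
length at most $k\delta$, can be partitioned into classes with the following
properties.
\begin{enumerate}
\item \textbf{Sparsity.} The paths through any given vertex belong to at most
$(k+3)^3$ classes.
\item \textbf{Representatives.} Each class contains at most two paths, its
\emph{representatives}, such that every path in the class is within distance
$6\delta$ of one of them.
\end{enumerate}
\end{lemma}

By scaling, assume that $\delta=1$. Fix an ordering of $V(G)$, and let the
\emph{root} of a connected subgraph be its first vertex. We use the following
operation.

\begin{quote}
\textbf{Chopping $F$ around $T$.} Let $F$ be a connected subgraph of $G$ with
root $r$, and let $T\subseteq F$ be a tree. Put
\[
t=\lfloor d_F(r,T)\rfloor,\qquad A=\{u\in V(F): d_F(r,u)<t\}.
\]
Then $A$ is disjoint from $T$. Follow a shortest path in $F$ from $T$ to $r$,
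and stop at its last vertex outside $A$. Add this \emph{tail} to $T$ to obtain
a tree $T'$. Let $F'$ be the component of $F-A$ that contains $T'$.
\end{quote}

\begin{observation}\label{obs:chop}
The tail has length less than $1$. If $t=0$, then $r\in T'$. If $t\ge1$, then
$A$ induces a connected subgraph and some edge joins $T'$ to $A$.
\end{observation}

\begin{proof}
Along the tail, the distance to $r$ decreases from a value below $t+1$ to a
value at least $t$, and the decrease equals the length of the tail. If $t=0$,
then $A$ is empty and the tail reaches $r$. If $t\ge1$, then $r\in A$, so the
vertex following the tail lies in $A$. Also, a shortest path in $F$ from $r$ to
a vertex of $A$ stays in $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
For a path $Q$ in the family, start with $F_0=G$ and $T_0=Q$. For $j=1,2,3$,
chop $F_{j-1}$ around $T_{j-1}$, and call the results $t_j,A_j,T_j,F_j$. Put
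two paths in the same class if they produce the same sequence
\[
(t_1,F_1,\;t_2,F_2,\;t_3,F_3).
\]
This sequence determines $A_1,A_2,A_3$. Since
$A_j\subseteq V(F_{j-1})\setminus V(F_j)$, the four sets $A_1,A_2,A_3,V(F_3)$
are pairwise disjoint. Write $Q^+=T_3$. Then $Q\subseteq Q^+\subseteq F_3$, and
every vertex of $Q^+$ is within distance $3$ of $Q$.

\emph{Sparsity.} Fix a vertex $v$, and consider the paths through $v$ that
produce a given graph $F_{j-1}$, with root $r$. For each of them, the tree
$T_{j-1}\subseteq F_{j-1}$ contains $v$ and has total length at most $k+j-1$.
Therefore
\[
d_{F_{j-1}}(r,v)-(k+j-1)\;\le\; d_{F_{j-1}}(r,T_{j-1})\;\le\; d_{F_{j-1}}(r,v).
\]
This leaves at most $k+j$ values for $t_j$. The value of $t_j$ determines
$F_j$, which is the component of $F_{j-1}-A_j$ containing $v$. So the paths
through $v$ produce at most $(k+1)(k+2)(k+3)$ sequences.

\emph{Representatives.} In each class, choose a maximal set of paths $R$ whose
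trees $R^+$ are pairwise vertex-disjoint. For every path $Q$ in the class,
$Q^+$ meets $R^+$ for some chosen $R$, and so $d(Q,R)\le6$.

It remains to show that at most two paths are chosen. If some $t_j$ is $0$,
then all trees $R^+$ contain the root of $F_{j-1}$, and only one path is
chosen. Otherwise, by Observation~\ref{obs:chop}, the sets $A_1,A_2,A_3$ are
connected and every tree $R^+\subseteq F_3$ is adjacent to all three of them.
Three disjoint such trees, together with $A_1,A_2,A_3$, would be the branch
sets of a $K_{3,3}$ minor in the planar graph $G$.
\end{proof}

\section{Spanners for Terminals in Planar Graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
For every $\eps\in(0,1)$ and every set $P\subseteq V(G)$ of $n\ge2$ terminals,
we can construct a $(2+\eps)$-spanner for $P$ with
$O(n\eps^{-4}\log(2/\eps))$ edges.
\end{theorem}

We handle a single distance scale in Section~\ref{sec:scale} and combine the
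scales in Section~\ref{sec:nets}. Every spanner edge $xy$ gets weight $d(x,y)$.

\subsection{A Single Scale}\label{sec:scale}

\begin{lemma}\label{lem:scale}
Let $k\ge1$ be an integer, $\delta>0$, and $N\subseteq V(G)$. Call a point of
$N$ \emph{active} if another point of $N$ is within distance $k\delta$ of it,
and let $a$ be the number of active points. There is a graph $H$ on $N$ with at
most $2(k+3)^4a$ edges such that, for all $x,y\in N$ with $d(x,y)\le k\delta$,
\[
d_H(x,y)\le 2d(x,y)+28\delta .
\]
\end{lemma}

\begin{proof}
Fix a shortest path $Q_{xy}$ for each pair of distinct points $x,y\in N$ with
$d(x,y)\le k\delta$, and apply Lemma~\ref{lem:classes} to these paths.

Traverse each representative from one end. For $j=0,\dots,k$, mark the first
vertex, if any, whose position along the path lies in $[j\delta,(j+1)\delta)$.
The marked vertices are the \emph{portals} of the class. A class has at most
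$2(k+1)$ portals, and each vertex of a representative is within distance
$\delta$ of one of them. For each portal $p$, fix a point $C(p)\in N$ closest
to $p$. For every path $Q_{xy}$ and every portal $p$ of its class, join both
$x$ and $y$ to $C(p)$, omitting loops. This defines $H$.

\emph{Size.} Every edge joins an active point $x$ to $C(p)$, where $p$ is a
portal of a class containing a path through $x$. For each $x$, there are at
most $(k+3)^3\cdot2(k+1)$ such portals.

\emph{Stretch.} Some vertex $q$ of $Q_{xy}$ is within distance $7\delta$ of a
portal $p$ of its class. By symmetry, assume that $d(q,x)\le d(x,y)/2$. The
point $z=C(p)$ satisfies $d(p,z)\le d(p,x)$, so
\[
d(q,z)\le d(q,p)+d(p,x)\le 2d(q,p)+d(q,x)\le 14\delta+d(x,y)/2 .
\]
Since $q$ lies on a shortest path between $x$ and $y$, we get
\[
d_H(x,y)\le d(x,z)+d(z,y)\le d(x,y)+2d(q,z)\le 2d(x,y)+28\delta. \qedhere
\]
\end{proof}

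\subsection{Proof of Theorem~\ref{thm:planar}}\label{sec:nets}

\paragraph{Spanner construction.}
Let $k=\lceil192/\eps\rceil$, and scale $G$ so that the smallest distance
between two terminals is $k$. Put $N_0=P$. For $i\ge1$, let $N_i$ be a maximal
subset of $N_{i-1}$ with pairwise distances at least $2^i$. By maximality,
every terminal is within distance $2+4+\dots+2^i<2^{i+1}$ of $N_i$. Apply
Lemma~\ref{lem:scale} to $N_i$ with $\delta=2^i$ to obtain a graph $H_i$, and
let $H=\bigcup_{i\ge0}H_i$. For large $i$, the set $N_i$ is a single point and
$H_i$ has no edges.

\paragraph{Stretch analysis.}
We show that $d_H(x,y)\le(2+\eps)d(x,y)$ by induction over the pairs of
terminals, in order of distance. This is trivial for $x=y$. Otherwise
$D=d(x,y)\ge k$, so some $\delta=2^i$ with $i\ge0$ satisfies
\[
k\delta/4\le D<k\delta/2 .
\]
Choose $x',y'\in N_i$ within distance $2\delta$ of $x$ and $y$, respectively.
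As $2\delta\le8D/k<D$, the induction hypothesis gives
$d_H(x,x')\le6\delta$ and $d_H(y',y)\le6\delta$. Moreover,
$d(x',y')\le D+4\delta\le k\delta$, so Lemma~\ref{lem:scale} applies to $x',y'$
in $H_i$. Hence
\[
d_H(x,y)\le12\delta+2(D+4\delta)+28\delta=2D+48\delta
\le\Bigl(2+\frac{192}{k}\Bigr)D\le(2+\eps)D .
\]

\paragraph{Size analysis.}
Let $a_i$ be the number of active points at level $i$, and let
$m=\lceil\log_2k\rceil+2$. Distinct points of $N_{i+m}$ are at distance at
least $4k\cdot2^i$. Assign to each point $x\in N_{i+m}$ that is active at level
$i$ another point of $N_i$ within distance $k\cdot2^i$. The assigned points lie
outside $N_{i+m}$, and no point is assigned twice. All other active points lie
in $N_i\setminus N_{i+m}$ themselves. Thus
\[
a_i\le2\,|N_i\setminus N_{i+m}| .
\]
A terminal belongs to $N_i\setminus N_{i+m}$ only if $i$ is one of the last $m$
levels that contain it. Consequently $\sum_i a_i\le2mn$, and
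\[
|E(H)|\le4m(k+3)^4n=O\bigl(n\eps^{-4}\log(2/\eps)\bigr).
\]
This proves Theorem~\ref{thm:planar}. Note that each step of the construction
is a shortest-path computation or a greedy choice. \qed

\subsection{Generalization to Minor-Free Graphs}

Planarity was used only to exclude $K_{3,3}$. If $G$ instead has no $K_{s,h}$
minor, where $h\ge2$, chop $s$ times. Lemma~\ref{lem:classes} then holds with
$(k+s)^s$ classes per vertex, at most $h-1$ representatives per class, and
distance $2s\delta$. The error in Lemma~\ref{lem:scale} becomes
$(8s+4)\delta$, and we take $k=\lceil(32s+96)/\eps\rceil$. For fixed $s$ and
$h$, the spanner has $O(n\eps^{-(s+1)}\log(2/\eps))$ edges. For fixed $\eps$, a
linear bound also follows by combining~\cite{BKK25} with the tree covers
of~\cite{CCL24}.

\section{Spanners in Planar Domains}\label{sec:domains}

To pass from graphs to terrains, we overlay the shortest paths between
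terminals, as in~\cite{BKK25}.

\begin{lemma}\label{lem:overlay}
Let $P$ be a finite set of at least two points in a polyhedral terrain or a
polygonal domain. There is a connected planar graph $G$ with positive edge
weights and $P\subseteq V(G)$ such that $d_G$ agrees with the geodesic distance
on $P$.
\end{lemma}

\begin{proof}
Divide the domain into finitely many flat closed triangles, and fix a shortest
path for each pair of terminals. Between its first and last visits to a
triangle, such a path is a straight segment, since the segment lies in the
triangle and any other route is longer. So the chosen paths consist of finitely
many segments.

Place vertices at all endpoints and crossing points of these segments. The
pieces between consecutive vertices are the edges of $G$, weighted by length;
coinciding pieces count as one edge. Vertical projection is injective on the
domain, so it draws $G$ in the plane without crossings. Every path in $G$ is a
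curve of the same length in the domain, and $G$ contains a shortest such curve
between any two terminals.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:planar} to the graph from Lemma~\ref{lem:overlay}.
\end{proof}

\section{Lower Bound for Stretch 2}\label{sec:lower}

\paragraph{Terrain construction.}
Over the rectangle $[0,n+1]\times[-1,1]$, consider the function
\[
f(u,v)=n\cdot\max\Bigl\{0,\ \max_{1\le i\le n}\bigl(1-10|u-i|-10|v|\bigr)\Bigr\}.
\]
Its graph is flat except for $n$ disjoint pyramids of height $n$. The $i$-th
pyramid has base $|u-i|+|v|\le\frac1{10}$ and apex $x_i=(i,0,n)$. Let
$P=\{x_1,\dots,x_n\}$, and let $d$ be the geodesic distance.

\begin{observation}\label{obs:comb}
For $i\ne j$, we have
$2n+|i-j|-\frac15\le d(x_i,x_j)\le2n+|i-j|+\frac15$.
\end{observation}

\begin{proof}
For the upper bound, descend from $x_i$ to $(i,\frac1{10},0)$, walk straight to
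$(j,\frac1{10},0)$, and climb to $x_j$. The descent and the climb each have
length at most $n+\frac1{10}$.

For the lower bound, split any path from $x_i$ to $x_j$ at its first and last
points of height $0$. These points lie on the boundaries of the $i$-th and
$j$-th bases, respectively. The outer parts each have length at least $n$, and
the middle part has length at least $|i-j|-\frac15$.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem~\ref{thm:main}]
Let $H$ be a $2$-spanner for $P$, and call $|i-j|$ the \emph{span} of an edge
$x_ix_j$. Fix an integer $\ell$ with $1\le\ell\le n/2$. For each
$i\in\{1,\dots,n-\ell\}$, Observation~\ref{obs:comb} shows that $H$ has a path
from $x_i$ to $x_{i+\ell}$ of length at most $4n+2\ell+\frac25<6n$. Every edge
is longer than $2n$, so this path has at most two edges.

If it has one edge, the span of that edge is $\ell$. If it has two, their spans
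$\sigma_1\le\sigma_2$ satisfy $\sigma_1+\sigma_2\ge\ell$ and
\[
4n+\sigma_1+\sigma_2-\tfrac25\le4n+2\ell+\tfrac25 .
\]
Spans are positive integers, so $\sigma_1+\sigma_2\le2\ell$ and
$\ell/2\le\sigma_2<2\ell$. In both cases, some edge with span in
$[\ell/2,2\ell)$ is incident to $x_i$ or $x_{i+\ell}$. One edge can serve at
most four values of $i$ in this way. Hence at least $(n-\ell)/4\ge n/8$ edges
of $H$ have span in $[\ell/2,2\ell)$.

The intervals $[\ell/2,2\ell)$ for $\ell=1,4,16,\dots$ are disjoint, and more
than $\log_4(n/2)$ of these values of $\ell$ are at most $n/2$. Therefore
\[
|E(H)|\ge\frac n8\log_4\frac n2=\frac n{16}\log_2\frac n2. \qedhere
\]
\end{proof}

\small
\begin{thebibliography}{HOQRS17}

\bibitem[AAHA15]{AAHA15}
M.~A. Abam, M.~Adeli, H.~Homapour, and P.~Z. Asadollahpoor.
Geometric spanners for points inside a polygonal domain.
In \emph{Proc.\ 31st SoCG}, pages 186--197, 2015.

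\bibitem[ABS19]{ABS19}
M.~A. Abam, M.~de Berg, and M.~J. Rezaei Seraji.
Geodesic spanners for points on a polyhedral terrain.
\emph{SIAM J. Comput.}, 48(6):1796--1810, 2019.

\bibitem[AGMW10]{AGMW10}
I.~Abraham, C.~Gavoille, D.~Malkhi, and U.~Wieder.
Strong-diameter decompositions of minor free graphs.
\emph{Theory Comput. Syst.}, 47(4):837--855, 2010.

\bibitem[BDMS13]{BDMS13}
P.~Bose, V.~Dujmovi\'c, P.~Morin, and M.~Smid.
Robust geometric spanners.
\emph{SIAM J. Comput.}, 42(4):1720--1736, 2013.

\bibitem[BKK+25]{BKK25}
S.~Bhore, B.~Keszegh, A.~Kupavskii, H.~Le, A.~Louvet, D.~P\'alv\"olgyi, and
C.~D. T\'oth.
Spanners in planar domains via Steiner spanners and non-Steiner tree covers.
In \emph{Proc.\ 36th SODA}, pages 4292--4326, 2025.
Section and theorem numbers refer to arXiv:2404.05045.

\bibitem[BKS23]{BKS23}
S.~de Berg, M.~van Kreveld, and F.~Staals.
The complexity of geodesic spanners.
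In \emph{Proc.\ 39th SoCG}, pages 16:1--16:16, 2023.

\bibitem[BP24]{BP24}
R.~Bourneuf and M.~Pilipczuk.
Bounding $\eps$-scatter dimension via metric sparsity.
arXiv:2410.10191, 2024.

\bibitem[CCL+23]{CCL23}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Covering planar metrics (and beyond): $O(1)$ trees suffice.
In \emph{Proc.\ 64th FOCS}, pages 2231--2261, 2023.

\bibitem[CCL+24]{CCL24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Shortcut partitions in minor-free graphs: Steiner point removal, distance
oracles, tree covers, and more.
In \emph{Proc.\ 35th SODA}, pages 5300--5331, 2024.

\bibitem[Cla87]{Cla87}
K.~Clarkson.
Approximation algorithms for shortest path motion planning.
In \emph{Proc.\ 19th STOC}, pages 56--65, 1987.

\bibitem[HOQRS17]{HOQRS17}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and
S.~Siebertz.
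On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European J. Combin.}, 66:129--144, 2017.

\bibitem[Kei88]{Kei88}
J.~M. Keil.
Approximating the complete Euclidean graph.
In \emph{Proc.\ 1st SWAT}, pages 208--213, 1988.

\bibitem[Kle02]{Kle02}
P.~N. Klein.
Preprocessing an undirected planar network to enable fast approximate distance
queries.
In \emph{Proc.\ 13th SODA}, pages 820--827, 2002.

\bibitem[KPR93]{KPR93}
P.~N. Klein, S.~A. Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
In \emph{Proc.\ 25th STOC}, pages 682--690, 1993.

\bibitem[Lee12]{Lee12}
J.~R. Lee.
A simpler proof of the KPR theorem.
Post on the blog \emph{tcs math}, January 2012.

\bibitem[LMS22]{LMS22}
H.~Le, L.~Milenkovi\'c, and S.~Solomon.
Sparse Euclidean spanners with tiny diameter: A tight lower bound.
In \emph{Proc.\ 38th SoCG}, pages 54:1--54:15, 2022.

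\bibitem[LPTT26]{LPTT26}
H.~Le, H.~Pham, C.~Than, and T.~Tran.
Three trees suffice for a constant stretch in minor-free graphs.
arXiv:2608.13508, 2026.

\bibitem[LW21]{LW21}
H.~Le and C.~Wulff-Nilsen.
Optimal approximate distance oracle for planar graphs.
In \emph{Proc.\ 62nd FOCS}, pages 363--374, 2021.

\bibitem[Tho04]{Tho04}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
\emph{J. ACM}, 51(6):993--1024, 2004.

\end{thebibliography}

\end{document}
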